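# A short proof of dynamic approximation schemes for minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korhonen, Nadara, Pilipczuk and Sokołowski gave fully dynamic approximation schemes on apex-minor-free graphs for weighted independent set, and for weighted dominating set under a degree bound. Their amortized update time is $f(\varepsilon)n^{o(1)}$. We give a short proof of their theorem that treats both problems at once. It uses no layering, tree decomposition or separator theorem, and the only graph theorem it quotes is that minor-free graphs are sparse. The proof covers every class that excludes a minor, and it lowers the update time to $f(\varepsilon)\log^3 n$.

## 1. Introduction

Let $G$ be an $n$-vertex graph with nonnegative real vertex weights $w$. An *update* inserts an edge, deletes an edge, or changes a weight. Write $\mathrm{IS}$ for the maximum weight of an independent set and $\mathrm{DS}$ for the minimum weight of a dominating set.

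**Previous work.** Korhonen, Nadara, Pilipczuk and Sokołowski [1] made Baker's technique [2] dynamic. When $G$ stays in a fixed apex-minor-free class, they maintain a $(1-\varepsilon)$-approximation of $\mathrm{IS}$. When degrees are bounded, they also maintain a $(1+\varepsilon)$-approximation of $\mathrm{DS}$. Queries take constant time, initialization takes time $2^{2^{O(1/\varepsilon^2)}}n^{1+o(1)}$, and the amortized update time is
$$2^{2^{O(1/\varepsilon^2)}}\cdot n^{O(\log\log\log n/\sqrt{\log\log n})}.$$
They ask whether the result extends to all minor-free classes, and whether polylogarithmic update time is possible.

We know of no other proof of their theorem. Later work gives logarithmic-time dynamic treewidth [3], dynamic kernels [4], and a dynamic constant-factor approximation of unweighted domination in sparse graphs [5].

**Our result.**

**Theorem 1.** *Fix $h$ and $\Delta$, and let $0<\varepsilon\le1$. There is a deterministic data structure that, provided $G$ is $K_h$-minor-free at all times, maintains*

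* *a number $p$ with $(1-\varepsilon)\,\mathrm{IS}\le p\le \mathrm{IS}$, and*
* *if all degrees stay at most $\Delta$, a number $p'$ with $\mathrm{DS}\le p'\le(1+\varepsilon)\,\mathrm{DS}$.*

*Initialization takes time $f(\varepsilon)\,n\log^3n$, an update takes amortized time $f(\varepsilon)\log^3n$, and a query takes time $O(1)$. Here $f(\varepsilon)=2^{2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}}$.*

Every apex-minor-free class excludes some $K_h$, and $f(\varepsilon)\le 2^{2^{O(1/\varepsilon^2)}}$. So Theorem 1 contains the main theorem of [1] and answers both questions above.

**What is simpler.** The proof in [1] uses the linear local treewidth of apex-minor-free graphs, a treewidth approximation algorithm, and balanced tree decompositions. It builds a branching tree of data structures, whose domains grow from level to level and whose compressed parts are reopened by updates. It does this twice, for two different generalized problems.

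We use one problem with a fixed domain and one chain of instances. Each instance keeps the heaviest variables of the previous one and eliminates the others by brute force, in pieces of constant size. Two new rules make this work.

1. A piece is kept only while at least $h$ pieces have the same boundary. This keeps every instance minor-free and every table of constant size.
2. We sacrifice a cheap block of the variables, sorted by weight. The pieces below this gap are so light that an update can simply discard the pieces it affects.

**Borrowed ideas.** Periodically rebuilding compressed instances, and merging parts with equal neighbourhoods, come from [1]. Our schedule is the logarithmic method [6]. Variable elimination [7] and penalty formulations [8] are classical. Choosing the cheapest of $k$ blocks is the pigeonhole step of [2], applied to ranks instead of distances. The lemmas of Section 2 are known or are variants of known ones, and we prove all three.

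**Conventions.** As in [1], arithmetic on reals takes unit time. Hidden constants depend only on $h$, $\Delta$ and the domain size $q$ introduced below. We assume $n\ge2$ and write $d(A)=\sum_{x\in A}d(x)$.

## 2. Three lemmas on sparse graphs

By Mader's theorem [9], there is an integer $a=a(h)\ge1$ such that every nonempty $K_h$-minor-free graph has a vertex of degree at most $a$. So such a graph has a *degeneracy order*, computable in linear time, in which every vertex has at most $a$ later neighbours. In particular it is $(a+1)$-colourable. If it has $m$ vertices, it has at most $am$ edges and at most $2^am+1$ cliques.

The first lemma is standard in kernelization; see for example [10].

**Lemma 2.** *Let $T$ be a vertex set in a $K_h$-minor-free graph, and let $P_1,P_2,\dots$ be disjoint connected vertex sets avoiding $T$. There are only $O(|T|+1)$ distinct sets $N(P_j)\cap T$.*

*Proof.* Start with the edgeless graph $H$ on $T$. For each $j$ in turn, if $N(P_j)\cap T$ contains two vertices not yet adjacent in $H$, join one such pair. The final graph $H$ is a minor of the given graph, so at most $a|T|$ indices added an edge. For every other index, $N(P_j)\cap T$ is one of the at most $2^a|T|+1$ cliques of $H$. ∎

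The second lemma is the star contraction of Czygrinow, Hańćkowiak and Wawrzyniak [11], with a threshold added to control cluster weights. For an integer $k\ge2$ put
$$B=(k^2+1)^{\lceil 2a\ln k\rceil}=2^{O(\log^2k)}.$$

**Lemma 3.** *Let $H$ be a $K_h$-minor-free graph on a set $U$ of $m$ vertices, with weights $d\ge0$. In time $O(m\log (2m)\log k)$ one can find $X\subseteq U$ such that $d(X)\le4a\,d(U)/k$ and every component of $H-X$ has weight at most $B\cdot\max_{x\in U}d(x)$.*

*Proof.* Give each edge $xy$ the cost $\min(d(x),d(y))$. Charging each edge to its earlier end in a degeneracy order shows that the total cost is at most $a\,d(U)$.

Put into $X$, and delete, all vertices $x$ whose incident edges cost more than $k\,d(x)$ in total. These vertices weigh at most $2a\,d(U)/k$. Now the edges leaving any vertex set $A$ cost at most $k\,d(A)$.

We partition the remaining vertices into connected *clusters*, initially singletons. Let $C$ be the cost of the edges between different clusters. One round does the following.

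1. Contract the clusters, merge parallel edges by adding their costs, and take a degeneracy order of this minor.
2. Each cluster $A$ with a later neighbour selects its costliest edge to one. The selected edges cost at least $C/a$. Cluster $A$ withdraws its selection if the edge costs less than $d(A)/k$.
3. The remaining selections form a rooted forest, with the later end of each edge as the parent. Its cost is at least $C/a-d(U)/k$. Split its edges into two classes by the parity of the child's depth. Each class is a disjoint union of stars. Merge each star of the costlier class into one cluster.

The leaves of a star with centre $A$ weigh at most $k$ times the cost of the edges leaving $A$, hence at most $k^2d(A)$. So a round multiplies the maximum cluster weight by at most $k^2+1$.

The new cost $C'$ is at most $C-\frac12\big(C/a-d(U)/k\big)$. Equivalently,
$$C'-\frac{a\,d(U)}k\le\Big(1-\frac1{2a}\Big)\Big(C-\frac{a\,d(U)}k\Big).$$
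After $\lceil2a\ln k\rceil$ rounds we therefore have $C\le2a\,d(U)/k$. Add to $X$ a lighter end of every edge between different clusters. This adds weight at most $C$, and every component of $H-X$ now lies inside a cluster. ∎

The third lemma is due to Brodal and Fagerberg [12].

**Lemma 4.** *Suppose an initially edgeless $n$-vertex graph stays $K_h$-minor-free under edge updates. One can keep it oriented with out-degrees at most $6a$, using amortized $O(\log n)$ time and edge reversals per update.*

*Proof.* Orient each new edge arbitrarily. While some vertex has out-degree above $6a$, reverse all its out-edges.

For the analysis only, keep a reference orientation with out-degrees at most $2a$. When an insertion gives $u$ out-degree $2a+1$ in it, reverse a shortest directed path from $u$ to a vertex of out-degree below $2a$. This path exists and has length $O(\log n)$. Indeed, if the $m$ vertices within directed distance $r$ of $u$ all have out-degree at least $2a$, then those within distance $r+1$ span at least $2am$ edges, so there are at least $2m$ of them.

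Thus an update adds $O(\log n)$ edges on which the two orientations disagree. When the algorithm reverses the $s>6a$ out-edges of a vertex, at most $2a$ of them agreed with the reference. The number of disagreements therefore drops by at least $s-4a>s/3$, which pays for the work. ∎

## 3. One problem instead of two

Consider $n$ variables with values in $\{0,\dots,q-1\}$. A *factor* is a real function of a set of variables, called its *scope*, and is stored as a table. A collection $I$ of factors also denotes their sum, and $\max I$ is the maximum of this sum over all assignments.

The graph $G(I)$ has the variables occurring in $I$ as vertices, with two adjacent if they share a scope. Scopes are cliques. So if $G(I)$ is $K_h$-minor-free, all tables have constant size, and the number of distinct scopes is linear in the number of variables.

A *term* is a factor with one or two variables. Its *weight* is its largest value minus its smallest value.

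**Theorem 5.** *Let $k\ge2$ be an integer. Let $\Phi$ be an initially empty set of terms with distinct scopes, changing by insertions and deletions so that $G(\Phi)$ stays $K_h$-minor-free. Let $W$ be its current total weight. One can deterministically maintain a number within $O(W/k)$ of $\max\Phi$, in amortized time $2^{2^{O(k\log^2k)}}\log^2n$ per change.*

*Proof of Theorem 1 from Theorem 5.* We express each problem by terms on the vertices and edges of $G$, with $W$ at most a constant times the optimum.

**Independent set.** Orient $G$ by Lemma 4 and take $q=2$. Use the term $w(v)x_v$ for each vertex $v$, and the term $-w(u)x_ux_v$ for each edge $u\to v$.

If $x_u=x_v=1$ on an edge $u\to v$, then setting $x_u=0$ does not decrease the sum. Hence $\max\Phi=\mathrm{IS}$. By $(a+1)$-colourability,
$$W\le(6a+1)\,w(V(G))\le(6a+1)(a+1)\,\mathrm{IS}.$$
A weight update changes $O(1)$ terms. An edge update changes amortized $O(\log n)$ terms.

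**Dominating set.** First cap the weights by putting
$$\mu(v)=\min_{u\in N[v]}w(u),\qquad w'(u)=\min\big(w(u),\,\mu(N[u])\big).$$
This does not change the optimum. In a dominating set, any $u$ with $w'(u)<w(u)$ can be replaced by cheapest dominators of the vertices of $N[u]$, whose total $w$-weight is at most $w'(u)$.

Charging each vertex to a vertex that dominates it in an optimal solution gives $\mu(V(G))\le(\Delta+1)\,\mathrm{DS}$. Hence $w'(V(G))\le(\Delta+1)^2\,\mathrm{DS}$.

Take $q=\Delta+1$. Say that $u$ *points to* its $j$-th neighbour, in order of identifiers, if $x_u=j$ with $1\le j\le\deg u$. Use the following terms.

* The term of a vertex $u$ is $-w'(u)$ if $u$ points to no neighbour, and $0$ otherwise.
* The term of an edge $uv$ is $-w'(u)\,[u\text{ points to }v\text{ and }x_v\ne0]$, plus the same expression with $u$ and $v$ exchanged.

Their sum is $-w'(D)$, where $D$ is the set of vertices that do not point to a neighbour of value $0$. The set $D$ contains all vertices of value $0$, so it is dominating. Every dominating set arises in this way. Hence $\max\Phi=-\mathrm{DS}$, and $W\le(\Delta+1)\,w'(V(G))\le(\Delta+1)^3\,\mathrm{DS}$. An update affects only the $O(1)$ terms within constant distance of it.

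**Conclusion.** A term is changed by deleting and reinserting it. Taking $k=\Theta(1/\varepsilon)$ large enough gives estimates of $\mathrm{IS}$ and $\mathrm{DS}$ with relative error at most $\varepsilon/3$. Divide them by $1+\varepsilon/3$ and $1-\varepsilon/3$, respectively, and store the results as $p$ and $p'$. To initialize, insert the vertex terms of the edgeless graph and then add the $O(n)$ edges one by one. ∎

## 4. Proof of Theorem 5

Let $M=B^k=2^{O(k\log^2k)}$ and $L=\lceil\log_Mn\rceil$. In this section an update is the insertion or deletion of a term. We maintain the *weight* $d(x)$ of each variable $x$, defined as the total weight of the current terms containing $x$. These weights sum to at most $2W$.

### 4.1 The levels

There are levels $L,L-1,\dots,0$, each passing a reduced instance to the next. The terms are partitioned into *batches* $E_L,\dots,E_0$, from oldest to newest. Write $E_{<i}=E_0\cup\dots\cup E_{i-1}$. Level $i$ consists of the following.

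* The **input** $I_i$ is obtained from $E_i$ and the output $Q_{i+1}$ of level $i+1$ by adding up factors with equal scopes. Here $Q_{L+1}=\emptyset$.
* A set $T_i$ of variables is designated as the **terminals**.
* The **pieces** are disjoint, pairwise nonadjacent, connected vertex sets of $G(I_i)-T_i$. The *boundary* $\partial P$ of a piece $P$ is its set of neighbours in $T_i$.
* All other variables of $I_i$ are **frozen**. They form the set $Z_i$.
* The **output** $Q_i$ is obtained from $I_i$ in two steps. First substitute $0$ for every frozen variable, removing it from the scopes. Then, for each piece $P$, replace the factors meeting $P$ by one factor with scope $\partial P$, namely their sum maximized over all assignments to $P$.

No factor meets two pieces, so $Q_i$ is well defined. Only terminals occur in it. **The number we report is $\max Q_0$.**

Each level $i$ satisfies three invariants.

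* **(I1)** No variable of a piece occurs in $E_{<i}$.
* **(I2)** The boundary of any piece is the boundary of at least $h$ pieces.
* **(I3)** Every piece meets at most $M^2$ factors of $I_i$.

Let $J_i=I_i\cup E_{<i}$ and $J_{-1}=Q_0$. Then $J_L=\Phi$. Up to adding factors with equal scopes, $J_{i-1}=Q_i\cup E_{<i}$.

**Lemma 6.** *If $G(J_i)$ is $K_h$-minor-free and level $i$ satisfies (I1) and (I2), then $G(J_{i-1})$ is $K_h$-minor-free.*

*Proof.* Let $S$ be a boundary. Contracting a piece with boundary $S$ onto a vertex of $S$ makes that vertex adjacent to the rest of $S$. By (I2) we can do this for any $h$ or fewer vertices of $S$. Hence $|S|<h$, and we can turn $S$ into a clique.

Different boundaries use different pieces, so we can do this for all boundaries at once. By (I1), no variable of a piece occurs in $J_{i-1}$. So the resulting minor of $G(J_i)$ contains $G(J_{i-1})$. ∎

In particular, $G(I_i)$ is $K_h$-minor-free whenever the levels above $i$ satisfy the invariants.

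### 4.2 Rebuilding

After the $s$-th update, take the largest $i\le L$ such that $M^i$ divides $s$. Move all terms of $E_{<i}$ into $E_i$, and rebuild levels $i,i-1,\dots,0$ in this order. The empty initial state counts as a rebuild of every level.

Thus level $i$ is rebuilt every $M^i$ updates, and $E_{<i}$ consists of the current terms inserted since its last rebuild.

To rebuild level $i$, put $t=M^i$, compute $I_i$, and do the following.

1. **Find a gap.** Sort the variables of $I_i$ by nonincreasing weight $d$. For $0\le j<k$, *block* $j$ consists of the variables whose positions lie in $(4tB^j,\,4tB^{j+1}]$. A block may be incomplete or empty. Let $\Gamma$ be a block of least total weight, and let $(\tau,B\tau]$ be its range. Let $T_i$ be the variables in positions at most $\tau$, and let $U_i$ be those in positions above $B\tau$.
2. **Cut.** Apply Lemma 3 to $G(I_i)[U_i]$ to get a set $X$. Call the components of $G(I_i)[U_i]-X$ *candidates*.
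3. **Discard.** Discard every candidate that meets more than $M^2$ factors. Group the others by boundary, and discard every group with fewer than $h$ members. The surviving candidates are the pieces. Compute $Q_i$.

Invariant (I1) holds because $E_{<i}$ is empty. Step 3 ensures (I2) and (I3).

**Lemma 7.** *At a rebuild, $I_i$ has at most $4M^{i+2}$ variables, and Step 3 discards $O(\tau)$ candidates.*

*Proof.* For $i=L$ there are at most $n\le M^L$ variables. For $i<L$ there are at most
$$|T_{i+1}|+2|E_i|\le 4M^{i+2}/B+2M^{i+1}\le4M^{i+2}.$$
The scopes of $I_i$ are distinct and $\tau\ge4M^i$, so $I_i$ has $O(M^2\tau)$ factors. Each factor meets at most one candidate. Hence only $O(\tau)$ candidates meet more than $M^2$ factors.

By Lemma 2 there are $O(\tau)$ groups, and each discarded group has fewer than $h$ members. ∎

### 4.3 Updating

An update discards the pieces it affects, so their variables become frozen. The procedure $\mathrm{Discard}(i,S)$ does this. It assumes that $S$ was a subset of a scope of $I_i$, and that since then only factors with scopes inside $S$ have been altered, created or removed.

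Since the pieces were nonadjacent, $S$ meets at most one of them.

* If $S$ meets a piece $P$, let $S'$ be its boundary before the change, and discard $P$. If fewer than $h$ pieces with boundary $S'$ remain, discard them too.
* Otherwise let $S'=S\cap T_i$.

Then update $Q_i$. If $i>0$, update $I_{i-1}$ and call $\mathrm{Discard}(i-1,S')$.

The surviving pieces meet no changed factor, so they are unaffected and the invariants still hold. We check the assumption of the recursive call. In both cases $S'$ is a subset of a scope of the old $Q_i$. Every changed factor, and every factor meeting a discarded piece, has all its terminals in $S'$. So $Q_i$, and hence $I_{i-1}$, changes only in scopes inside $S'$.

The two updates are now as follows.

* **Deleting** a term with scope $S$ from $E_i$: remove it from $E_i$ and $I_i$, and call $\mathrm{Discard}(i,S)$.
* **Inserting** a term: for each of its variables $x$ that lies in a piece, say at level $i$, call $\mathrm{Discard}(i,\{x\})$. Then put the term into $E_0$. This preserves (I1).

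The scheduled rebuild follows, and it always includes level $0$.

A variable lies in a piece on at most one level. Indeed, a variable in a piece of level $i$ occurs in neither $Q_i$ nor $E_{<i}$, so it occurs on no lower level. Hence **an update discards at most $2h$ pieces per level**. Note also that $I_i$ gains no variables between rebuilds.

### 4.4 Error

Fix a moment at which an update has been fully processed, and consider level $i$. Let $t,\tau,\Gamma,U_i,X$ be as in its last rebuild. Let $\bar d$ be the weight function at that time, and put $\gamma_i=\bar d(\Gamma)$.

Fewer than $t$ updates have occurred since then. Call a variable *touched* if it belongs to a term inserted or deleted by one of them. At most $2t$ variables are touched, and $d(x)=\bar d(x)$ for all others. Let $U_i'$ be the set of untouched variables in $U_i$.

**(a) $|\max J_i-\max J_{i-1}|\le\bar d(Z_i)$.**

Changing the value of one variable $x$ changes $I_i$ by at most the total weight of the terms of $E_i\cup\dots\cup E_L$ containing $x$. This follows by downward induction on $i$, since such bounds add under sums and survive when variables are fixed or maximized out. All these terms were present at the last rebuild, so the bound is at most $\bar d(x)$.

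Therefore substituting $0$ for $Z_i$ inside $I_i$, while leaving $E_{<i}$ as it is, changes $J_i$ by at most $\bar d(Z_i)$ at every assignment. By (I1), maximizing out the pieces afterwards preserves the maximum.

**(b) $\bar d(Z_i)=O\big(\gamma_i+d(U_i')/k\big)$.**

If $U_i$ is nonempty, then $\Gamma$ has $(B-1)\tau\ge B\tau/2$ variables, all sorted before those of $U_i$. So every $x\in U_i$ satisfies $\bar d(x)\le\theta:=2\gamma_i/(B\tau)$. By Lemma 3, every candidate has $\bar d$-weight at most $B\theta=2\gamma_i/\tau$.

The set $Z_i$ is covered by $\Gamma$, $X$ and the candidates discarded so far. By Lemma 7 and Section 4.3, there are $O(\tau)+2ht=O(\tau)$ such candidates. Hence
$$\bar d(Z_i)\le\gamma_i+\frac{4a\,\bar d(U_i)}k+O(\tau)\cdot\frac{2\gamma_i}\tau.$$
Finally, $\bar d(U_i)\le d(U_i')+2t\theta\le d(U_i')+\gamma_i$.

**(c) $\sum_i d(U_i')\le2W$.**

Since the last rebuild of level $i$, a variable of $U_i'$ has occurred in neither $Q_i$ nor $E_{<i}$, and so on no lower level. Every level $j<i$ was last rebuilt within this period, so the variable is not in $U_j$. Thus the sets $U_i'$ are disjoint.

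**(d) $\sum_i\gamma_i\le4W/k$.**

Let $\omega_1\ge\omega_2\ge\cdots$ be the current weights of all variables, followed by zeros. Consider the variable $x$ in position $r>4t$ of the sorted list used to rebuild level $i$. At least $r-2t$ of the first $r$ variables on that list are untouched, so $\bar d(x)\le\omega_{r-2t}$.

The $k$ blocks cover the positions in $(4t,4Mt]$, and $\Gamma$ was the lightest. Therefore
$$k\gamma_i\le\sum_{2M^i<r\le4M^{i+1}}\omega_r.$$
Each $r$ lies in this range for at most two values of $i$, and $\sum_r\omega_r\le2W$. This proves (d).

Summing (a) over all levels and applying (b), (c) and (d) gives
$$|\max\Phi-\max Q_0|=O(W/k).$$

### 4.5 Time

Store each $I_i$ in a balanced search tree keyed by scope. With each scope keep the summed table and the number of summands, and remove the scope when that number reaches zero. A summand can then be added or subtracted in time $O(\log n)$. Each piece stores its boundary, its output table and the scopes it meets. Further search trees find pieces by variable and by boundary.

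By (I3), a piece has at most $hM^2$ variables, so brute force computes its table in time $2^{O(M^2)}$. The work per update has three parts.

* **Discarding.** Each level adds or subtracts $O(M^2)$ tables. Over all levels this takes time $O(M^2\log^2n)$.
* **Rebuilding.** By Lemma 7 and the bound $|E_L|=O(n)$, a rebuild of level $i$ reads $O(M^{i+3})$ factors from $E_i$ and $Q_{i+1}$. It therefore takes time $2^{O(M^2)}M^i\log n$. It happens once every $M^i$ updates, so the amortized cost over all levels is $2^{O(M^2)}\log^2n$.
* **Reporting.** The instance $Q_0$ has at most $4M$ variables and $O(M^2)$ factors. Brute force finds $\max Q_0$ in time $2^{O(M)}$.

Since $M=2^{O(k\log^2k)}$, this proves Theorem 5, and with it Theorem 1. ∎
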